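\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\sq}[1]{#1^{[2]}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Minimally non-Ramsey sets are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set \(X\) is \emph{canonically Ramsey} if every colouring of a Euclidean space of high enough dimension, however many colours it uses, contains a monochromatic or a rainbow copy of \(X\). Sagdeev \cite{Sag} recently proved that Ramsey sets are canonically Ramsey, and announced that the non-Ramsey set \(\{0,1,2\}\) is too. We prove that \(X\) is canonically Ramsey whenever all of its proper subsets are Ramsey. Thus every minimal obstruction to the Ramsey property is canonically Ramsey. For example, any \(d+2\) points in general position in \(\R^d\) are canonically Ramsey, although almost no such set is Ramsey. We also show that a set of \(k\) points spanning at least \(k-2\) dimensions is canonically Ramsey exactly when it cannot be avoided with \(k-1\) colours.
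\end{abstract}

\section{Introduction}

A \emph{configuration} is a non-empty finite subset of a Euclidean space, and a \emph{copy} is a congruent copy. A \emph{simplex} is an affinely independent configuration. A \emph{circuit} is a configuration that is not a simplex, but all of whose proper subsets are. A circuit has an affine dependence \(\sum\lambda_jx_j=0\), \(\sum\lambda_j=0\), which is unique up to scaling and has every \(\lambda_j\neq0\).

A configuration \(X\) is \emph{\(r\)-Ramsey} if, for some \(n\), every \(r\)-colouring of \(\R^n\) contains a monochromatic copy of \(X\). It is \emph{Ramsey} if this holds for every \(r\). Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS} proved that Ramsey sets are spherical, and Frankl and R\"odl \cite{FR} that simplices are Ramsey. This year P\'alv\"olgyi \cite{Pal} found seven concyclic points that are not Ramsey, and a preprint of OpenAI \cite{OAI} gave an algebraic characterisation of the Ramsey sets.

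The canonical problem allows any number of colours. A set is \emph{rainbow} if its points have distinct colours. We write
\[\R^n\MRto(A,B)\]
if every colouring of \(\R^n\) contains a monochromatic copy of \(A\) or a rainbow copy of \(B\), and call \(X\) \emph{canonically Ramsey} if \(\R^n\MRto(X,X)\) for some \(n\).

The study of this property began with Mao, Ozeki and Wang \cite{MOW}. It was established for squares by Cheng and Xu \cite{CX}, for hypercubes by Geh\'er, Sagdeev and T\'oth \cite{GST}, for triangles and rectangles by Fang, Ge, Shu, Xu, Xu and Yang \cite{Fang}, and for simplices by Ge, Shu, Xu and Yu \cite{GSXY}. Randall Shaw treated cuboids \cite{RS1}, products of simplices \cite{RS2} and regular polygons of prime order \cite{RS3}. Sagdeev \cite{Sag} then proved the conjecture of \cite{Fang} that every Ramsey set is canonically Ramsey. Randall Shaw \cite{RS1,RS2} had also asked about the converse, and in particular about \(\{0,1,2\}\). An appendix to \cite{Sag} sketches an argument, special to this set, that it is canonically Ramsey. We know of no other non-Ramsey example in the literature. Our main theorem contains both results of \cite{Sag}.

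\begin{theorem}\label{thm:main}
If every proper subset of a configuration \(X\) is Ramsey, then \(X\) is canonically Ramsey.
\end{theorem}

So \emph{every} non-Ramsey set has a subset that is canonically Ramsey but not Ramsey. All circuits are canonically Ramsey, among them all quadrilaterals, although only spherical circuits are Ramsey. Any six concyclic points are canonically Ramsey, since any five are Ramsey \cite{OAI}. Taking a minimal non-Ramsey subset of P\'alv\"olgyi's heptagon, we see that the two properties differ even for spherical sets.

A colouring with \(k-1\) colours has no rainbow set of size \(k\), so a canonically Ramsey set of \(k\) points must be \((k-1)\)-Ramsey. For sets with at most one affine dependence, this is the only obstruction.

\begin{theorem}\label{thm:corank}
Let \(B\) be a configuration of \(k\geq2\) points whose affine span has dimension at least \(k-2\), and let \(A\) be any configuration. Then \(\R^n\MRto(A,B)\) for some \(n\) if and only if \(A\) is \((k-1)\)-Ramsey. In particular, \(B\) is canonically Ramsey if and only if it is \((k-1)\)-Ramsey.
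\end{theorem}

In the first case not covered by Theorem \ref{thm:main}, we can make this criterion explicit.

\begin{theorem}\label{thm:pyramid}
Let \(X\) consist of a circuit \(C\) and one point outside its affine span. Then \(X\) fails to be canonically Ramsey if and only if \(C\) is not spherical and the coefficients of its affine dependence all have the same absolute value.
\end{theorem}

Hence any four points that are not all on a line are canonically Ramsey. On the other hand, a pyramid over a non-rectangular parallelogram is not. All its triples are Ramsey, so in Theorem \ref{thm:main} it is not enough to assume that the subsets of size \(|X|-2\) are Ramsey.

The proof has two stages. The first shows that a counterexample can be replaced by a colouring that depends only on a formal version of the squared norm. This uses the methods of \cite{OAI}, \cite{Sag} and \cite{RS2}, and turns Theorem \ref{thm:main} into a statement about colourings of \(\Q^k\). The second stage proves that statement with Kneser's sumset theorem. The densities involved lie exactly at the threshold of that theorem, so we need its cases of equality as well.

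\section{Overview}

We begin with some notation and three known results. For \(a\in\R\), put \(\sq a=a\otimes a\in\R\otimes_\Q\R\). The rational span \(\mathcal B\) of these elements is a commutative ring, with \(\sq a\sq b=\sq{(ab)}\), and \(\sq a\mapsto a^2\) defines a surjective homomorphism \(\pi\colon\mathcal B\to\R\). Let \(\cL\) be the localisation of \(\mathcal B\) at \(\ker\pi\). Then \(\pi\) extends to \(\cL\), and every \(b\in\cL\) with \(\pi(b)\ne0\) is a unit.

A \emph{form} on a Euclidean space is a function
\[\tau(x)=\sum_i c_i\,\sq{\ell_i(x)},\]
where the sum is finite, \(c_i\in\cL\), and the \(\ell_i\) are real affine functions. It has \emph{weight} \(\lambda\) if \(\pi(\tau(x))-\lambda\|x\|^2\) is affine. For example, \(q(x)=\sum_i\sq{x_i}\) has weight \(1\), and constants have weight \(0\). For affine \(\ell\) and \(\ell'\), the form
\(\ell\bullet\ell'=\frac14\big(\sq{(\ell+\ell')}-\sq{(\ell-\ell')}\big)\)
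is mapped by \(\pi\) to \(\ell\ell'\). It vanishes wherever \(\ell\) or \(\ell'\) does, and equals \(1\) where both equal \(1\).

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.1]{OAI}}]\label{thm:criterion}
A configuration is Ramsey if and only if some form of weight \(1\) is constant on it.
\end{theorem}

In \cite{OAI} (see also \cite[Theorem 2]{Sag}) the configuration spans its ambient space, the \(c_i\) are rational, and the form vanishes on the configuration as a \(\mathcal B\)-valued function. The two versions are equivalent. Indeed, we may restrict to the affine span, subtract a constant, and clear denominators with some \(b\in\mathcal B\) having \(\pi(b)=1\). Each factor \(\sq a\) in a coefficient can then be absorbed into \(\ell_i\).

We also need the main intermediate result of \cite{OAI}. Let \(Y\subset\R^n\) be a configuration, and let \(\Gamma\) be the free group with a generator \([x]\) for each finitely supported real sequence \(x\). A \emph{path} is a finite list of elements of \(\Gamma^Y\), called factors. Each factor is either a constant tuple, or is \(([\phi(y)])_{y\in Y}\) for some similarity \(\phi\) defined on \(\R^n\). The \emph{endpoint} of a path is the coordinatewise product of its factors. Its \emph{weight} is the sum of the squared ratios of its similarities.

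\begin{theorem}[{\cite[Sections 3--6, summarised in Section 1.3]{OAI}}]\label{thm:paths}
If \(Y\) is Ramsey and \(|Y|\geq2\), then for every \(\varepsilon>0\) there are two paths with the same endpoint whose weights satisfy \(W'<\varepsilon W\).
\end{theorem}

The third result is Kneser's theorem; see \cite{Tao} for a modern account. We write \(\T=\R/\mathbb Z\).

\begin{theorem}[\cite{Kne}]\label{thm:kneser}
Let \(K\) be a compact connected abelian group with Haar probability measure \(m\), and let \(A,B\subset K\) be \(\sigma\)-compact sets of positive measure. Then \(m(A+B)\geq\min(1,m(A)+m(B))\). If \(m(A+B)=m(A)+m(B)<1\), then, up to null sets, \(A\) and \(B\) are the preimages of two arcs under a single continuous surjective homomorphism \(K\to\T\).
\end{theorem}

A \emph{marking} of a configuration \(Z\) is a function \(\tau\colon Z\to\cL\) that extends to a form of weight \(1\). This does not depend on how \(Z\) is placed in space. The \emph{shells} of a marked configuration are the sets \(Z_v=\tau^{-1}(v)\). A \emph{marked copy} of \(Z\) in \(Z'\) is an isometric embedding that preserves the marks. We will use the following facts freely.
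\begin{itemize}
\item Adding a constant to a marking gives a marking. A product of marked configurations is marked by the sum of the marks.
\item For rational \(\lambda>0\), the configuration \(\sqrt\lambda\,Z\) is marked by \(\lambda\tau\). We call it \(Z[\lambda]\).
\item Every function on a simplex is a marking. To see this, add to \(q\) suitable multiples of the forms \(\ell_j\bullet1\), where the \(\ell_j\) are barycentric coordinates.
\item Any finitely many marked configurations have marked copies in a single one. To see this, take their product with a simplex, whose marks cancel the contribution of base points in the unused factors.
\end{itemize}

Our argument rests on three lemmas. Given a colouring of \(\cL\), we call a marking \emph{monochromatic} or \emph{rainbow} if the tuple of its values is so. The first lemma removes the geometry.

\begin{lemma}\label{lem:transfer}
Let \(A\) and \(B\) be configurations, where \(B\) has a Ramsey subset of size \(|B|-1\geq1\). Suppose that \(\R^n\MRto(A,B)\) fails for every \(n\). Then \(\cL\) has a colouring in which no marking of \(A\) is monochromatic and no marking of \(B\) is rainbow.
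\end{lemma}

We prove it by making the shells of a marked configuration monochromatic one at a time, as in the partite construction of Ne\v set\v ril and R\"odl \cite{NR}. For this to work, each Ramsey witness must itself be marked, and the copies found in it must preserve the marks.

If every proper subset of \(X\) is Ramsey, then for each point of \(X\) there is a marking that vanishes at all the other points. Affine combinations of these markings lead to the second lemma, which is the heart of the paper.

\begin{lemma}\label{lem:star}
Let \(k\geq3\), and let \(e_1,\dots,e_k\) be the standard basis of \(\Q^k\). For every colouring of \(\Q^k\), there are \(\alpha\in\Q^k\) and rationals \(s_j\) with \(s_1+\dots+s_k=1\) such that
\[(\alpha+s_1e_1,\dots,\alpha+s_ke_k)\]
is monochromatic or rainbow.
\end{lemma}

Consider the \(k\) axis-parallel lines through a random point \(\alpha\). If there is no monochromatic tuple, then by Kneser's theorem the densities of the colour of \(\alpha\) on these lines sum to at most \(1\). This forces the lines to carry many colours. A matching argument then shares out the colours among the lines so that Kneser's theorem gives a rainbow tuple. The only exception is when each line is coloured by \(k\) arcs of a circle, and we rule this out by moving \(\alpha\). The Cauchy--Davenport theorem, together with inverse results for it, has been used in a similar way to find rainbow solutions of equations modulo a prime \cite{JLMNR,Con}.

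The same tools give the third lemma, which we use for Theorems \ref{thm:corank} and \ref{thm:pyramid}. We identify colourings with partitions, which form a compact space under pointwise convergence.

\begin{lemma}\label{lem:equation}
Let \(G\) be a countable subring of \(\cL\) that contains \(\Q\) and the inverse of each of its elements outside \(\ker\pi\). Let \(k\geq3\) and \(\lambda_1,\dots,\lambda_k,\kappa\in\pi(G)\), with \(\lambda_j\ne0\) and \(\sum\lambda_j=0\). Call \(v\in G^k\) a \emph{solution} if \(\sum\lambda_j\pi(v_j)=\kappa\).
\begin{enumerate}
\item[(i)] Let \(\cF\) be a non-empty, closed, translation-invariant family of colourings of \(G\), none of which has a rainbow solution. Then some member of \(\cF\) uses fewer than \(k\) colours.
\item[(ii)] If some \(k\)-colouring of \(G\) has no monochromatic solution, then \(|\lambda_1|=\dots=|\lambda_k|\).
\end{enumerate}
\end{lemma}

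\section{The three lemmas}

\subsection{Monochromatic shells}

In the next three claims, \(Z\) is a configuration with a marking \(\tau\), and \(Z_0\neq\emptyset\). We first enlarge \(Z_0\) until it determines the marking.

\begin{claim}\label{cl:rigid}
We may place \(Z\) in some \(\R^n\), together with a Ramsey set \(Y\supset Z_0\) with \(|Y|\geq 2\), so that the following holds. If \(D\) is a form of weight \(\lambda\) that is constant on \(Y\), then \(D-b\tau\) is constant on \(Z\) for some \(b\in\cL\) with \(\pi(b)=\lambda\).
\end{claim}
\begin{proof}
After multiplying \(\tau\) by a unit that \(\pi\) maps to \(1\), we may write \(\tau(x)=\sum c_i\sq{(a_i+w_i\cdot x)}\) with \(c_i\in\Q\). Translate so that \(\pi(\tau(x))-\|x\|^2\) is constant. Choose \(v\in\mathcal B\) so that
\[Q(x,x_0)=\sum c_i\sq{(a_ix_0+w_i\cdot x)}+v\sq{x_0}\]
has weight \(1\), and identify \(z\in Z\) with \((z,1)\). Then \(\tau=Q-v\) on \(Z\), and \(\pi(v)>0\) because \(Z_0\ne\emptyset\).

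Every element of \(\mathcal B\) is a difference of two sums of elements \(\sq a\). So for some \(N\geq1\) there are vectors \(y_z,y'_z\in\R^N\) with \(Q(z)+q(y_z)=q(y'_z)\) for each \(z\in Z\). Add \(N\) coordinates, and extend \(Q\) by \(Q(x,y)=Q(x)+q(y)\). Let \(Z^*\) consist of the points \((z,0)\), the unit vectors \((0,e_i)\), and all points obtained from \((z,y_z)\) or \((0,y'_z)\) by changing signs among the last \(N\) coordinates.

Let \(J\) be a large integer. For each value \(u\) of \(Q\) on \(Z^*\), add an orthogonal direction spanned by a vector \(f_u\) of squared length \(\pi(v-u/J^2)>0\). Extend \(Q\) by
\[Q\Big(x+\sum t_uf_u\Big)=Q(x)+\sum\sq{t_u}(v-u/J^2).\]
This still has weight \(1\), and it equals \(v\) on
\[Y=Z_0\cup\{\pm x/J\pm f_{Q(x)}:x\in Z^*\}.\]
So \(Y\) is Ramsey, by Theorem \ref{thm:criterion}.

Let \(D\) be constant on \(Y\). Expand it as \(D(0)+D_1+D_2\), where \(D_1\) is \(\Q\)-linear, \(D_2\) is \(\Q\)-quadratic, and \(D_2(ax)=\sq aD_2(x)\) for real \(a\). Averaging over the sign of \(f_u\) shows that \(D(\pm x/J)+D_2(f_{Q(x)})\) takes a single value as \(x\) runs over \(Z^*\). Hence, on \(Z^*\), we have \(D_1=0\), and \(D_2(x)\) depends only on \(Q(x)\). In particular \(b=D_2(0,e_i)\) is independent of \(i\), and \(\pi(b)=\lambda\). Averaging over the signs of the last \(N\) coordinates gives \(D_2(z,0)+bq(y_z)=bq(y'_z)\). Thus \(D(z)=D(0)+bQ(z)\) for \(z\in Z\).
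\end{proof}

The use of ultrafilters and of the Hales--Jewett theorem in the next proof is taken from \cite[Section 5]{OAI}. What we add is an extra factor that makes the marks come out correctly.

\begin{claim}\label{cl:ramsey}
For every \(r\) there is a marked configuration \(Z'\) such that every \(r\)-colouring of \(Z'_0\) admits a marked copy \(\phi\colon Z\to Z'\) with \(\phi(Z_0)\) monochromatic.
\end{claim}
\begin{proof}
Take \(Y\subset\R^n\) from Claim \ref{cl:rigid}, and extend \(\tau\) to a form of weight \(1\) on \(\R^n\). By the Hales--Jewett theorem \cite{HJ}, choose \(N\) so that every \(r\)-colouring of \(Y^N\) has a monochromatic line. Theorem \ref{thm:paths} gives paths \(P,P'\) with the same endpoint and with weights \(W>(N+1)W'\). All the points and similarities involved in them lie in, or map into, some \(\R^{n'}\).

Let \(\Pi\) be the sum of \(q\circ\phi\) over the similarities \(\phi\) of \(P\), and define \(\Pi'\) likewise. Applying the homomorphism \([x]\mapsto q(x)\) to the common endpoint shows that \(\Pi-\Pi'\) is constant on \(Y\). So \(\Pi-\Pi'-b\tau\) is constant on \(Z\), for some \(b\) with \(\pi(b)=W-W'\).

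Put \(\rho=(W-W')/N-W'>0\). Define a form \(\vartheta\) on \(\R^n\), with \(\vartheta(0)=0\), by
\[\vartheta(\sqrt\rho\,x)=b\tau(x)/N-\Pi'(x)+\text{constant}.\]
It has weight \(1\). Give \(E=\R^{n'}\times\R^n\) the form \(q+\vartheta\), and from now on let the generators of \(\Gamma\) be the points of \(E\). Define the \emph{form of a path} to be the sum of \((q+\vartheta)\circ\phi\) over its similarities \(\phi\).

Append the similarity \(x\mapsto(0,\sqrt\rho\,x)\) to both \(P\) and \(P'\). The new paths still have a common endpoint. On \(Z\), up to constants, their forms are \((1+1/N)b\tau\) and \(b\tau/N\). Their weights are \((1+1/N)\pi(b)\) and \(\pi(b)/N\). For \(1\le t\le N\), concatenate \(N!/t-N!/N\) copies of the first path with enough copies of the second to make \(N!\) in all. The resulting path \(P_t\) has form \((N!/t)b\tau\) on \(Z\), up to a constant, and has weight \((N!/t)\pi(b)\). Its endpoint \((w_y)_{y\in Y}\) does not depend on \(t\).

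Let \(E^\infty\) be the space of finitely supported sequences of points of \(E\), with the sum of the forms on its factors, and fix an \(r\)-colouring of it. Padding with zeros, we obtain a colouring of the semigroup \(\mathcal W\) of words over the alphabet \(E\). Let \(e\) be a minimal idempotent in the semigroup \(\beta\mathcal W\) of ultrafilters, so that \(e\,\beta\mathcal W\,e\) is a group \cite{HS}. Let \(h\) be the homomorphism from \(\Gamma\) to this group with \(h([x])=exe\). Give \(g\in\Gamma\) the colour whose class belongs to \(h(g)\).

Now colour \((y_1,\dots,y_N)\in Y^N\) by the colour of \(w_{y_1}\cdots w_{y_N}\), and take a monochromatic line, with \(t\) variable positions say. The corresponding elements \(g_y\in\Gamma\), for \(y\in Y\), all have the same colour. They form the endpoint of a path made of constant factors and \(t\) copies of \(P_t\). If \(\phi_1,\dots,\phi_s\) are the similarities of this path, then
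\[h(g_y)=p_0\,\phi_1(y)\,p_1\cdots\phi_s(y)\,p_s\]
for ultrafilters \(p_i\) that do not depend on \(y\). By the definition of the product of ultrafilters, and since \(Y\) is finite, we can choose words \(u_0,\dots,u_s\) in turn so that
\[\phi(x)=u_0\,\phi_1(x)\,u_1\cdots\phi_s(x)\,u_s\]
is monochromatic on \(Y\). The map \(\phi\) is a similarity of squared ratio \(N!\,\pi(b)\). It pulls back the form on \(E^\infty\) to \(N!\,b\tau\) on \(Z\), up to a constant.

Rescale \(E^\infty\) to make \(\phi\) an isometry, and divide its form by the unit \(N!\,b\). By compactness, we obtain a finite marked configuration \((S,\tau_S)\) such that every \(r\)-colouring of \(S\) admits an isometry \(\phi\colon Z\to S\) with \(\phi(Z_0)\) monochromatic and \(\tau_S\circ\phi-\tau\) constant.

To remove the constant, let \(\Delta\) be a simplex with a vertex \(\delta_v\), marked \(-v\), for each value \(v\) of \(\tau_S\). Put \(Z'=S\times\Delta\). Given an \(r\)-colouring of \(Z'_0\), colour \(x\in S\) by the colour of \((x,\delta_{\tau_S(x)})\), and take \(\phi\) as above, with \(\tau_S\circ\phi=\tau+v\). Then \(z\mapsto(\phi(z),\delta_v)\) is the required marked copy.
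\end{proof}

We now allow any number of colours. The rotating copies of \(B\) below are adapted from Sagdeev \cite{Sag}, and the closing induction is the product argument of \cite[Lemma 7]{RS2}.

\begin{claim}\label{cl:canonical}
Let \(B\) be Ramsey, with \(|B|\geq 2\). There is a marked configuration \(Z'\) such that every colouring of \(Z'_0\) with no rainbow copy of \(B\) admits a marked copy \(\phi\colon Z\to Z'\) with \(\phi(Z_0)\) monochromatic.
\end{claim}
\begin{proof}
Say that such a \(Z'\) \emph{forces} \(Z\). We first find an integer \(L\) and a configuration \(C_1\) that forces \(Z[1/L]\).

Let \(\cP\) be the set of pairs of points of \(B\). Apply Claim \ref{cl:ramsey} repeatedly, as in the usual proof of the product theorem. This gives marked configurations \(H_p\), for \(p\in\cP\), such that every \(|\cP|\)-colouring of \(\prod_p(H_p)_0\) admits marked copies \(\phi_p\colon Z\to H_p\) with \(\prod_p\phi_p(Z_0)\) monochromatic. Place \(H_p\) so that its marking extends to a form \(\tau_p(x)=\sum c_i\sq{(a_i+w_i\cdot x)}\) with \(\pi(\tau_p(x))=\|x\|^2-R_p^2\). The points of \((H_p)_0\) then have norm \(R_p\).

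For \(p=\{b_p,b'_p\}\), take a copy of \(|\cP|^{-1/2}B\) in which \(b_p\) is the origin and \(b'_p=(d_p,0)\). Let \(\beta_p\) be a form of weight \(1\) that vanishes on this copy. Choose \(L\) with \(Ld_p^2>R_p^2\) for all \(p\). Consider the Euclidean space of triples \((s,\xi,y)\), with squared norm
\[(d_p^2-R_p^2/L)s^2+\|\xi\|^2/L+\|y\|^2.\]
On this space, the form \(\frac1L\sum c_i\sq{(a_is+w_i\cdot\xi)}+\beta_p(d_ps,y)\) has weight \(1\). If \(b\in B\) is placed at \((d_ps,y)\) and \(x\in H_p\), put
\[\eta_p(b,x)=(s,sx,y).\]
This point has mark \(\sq s\tau_p(x)/L\). Let \(C_1=\prod_p\eta_p(B\times H_p)\).

For \(x=(x_p)\in\prod_p(H_p)_0\), the map \(\psi_x(b)=(\eta_p(b,x_p))_p\) is an isometry from \(B\) into \((C_1)_0\). Given a colouring of \((C_1)_0\) with no rainbow \(B\), colour \(x\) by a pair whose images under \(\psi_x\) have the same colour. We obtain marked copies \(\phi_{p'}\) such that one pair \(p\) works throughout \(\prod_{p'}\phi_{p'}(Z_0)\). Fix \(x_{p'}\in\phi_{p'}(Z_0)\) for \(p'\ne p\), and let \(x_p=\phi_p(z)\). As \(z\) runs over \(Z\), the point \(\psi_x(b_p)\) stays fixed, while \(\psi_x(b'_p)\) traces out a marked copy of \(Z[1/L]\). For \(z\in Z_0\) these two points have the same colour. So \(C_1\) forces \(Z[1/L]\).

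Suppose that \(C_i\) forces \(Z[i/L]\). Let \(H\) be given by Claim \ref{cl:ramsey} for \(C_1\), with one colour for each marked copy of \(Z[i/L]\) in \(C_i\). Put \(C_{i+1}=C_i\times H\), and colour its zero shell with no rainbow \(B\). For each \(y\in H_0\), choose a marked copy \(\phi_y\) of \(Z[i/L]\) with \(\phi_y(Z_0)\times\{y\}\) monochromatic. Then \(H\) contains a marked copy of \(C_1\) on whose zero shell \(\phi_y\) is a fixed map \(\phi\). Fix \(z_0\in Z_0\). Inside this copy of \(C_1\), find a marked copy \(\psi\) of \(Z[1/L]\) with \(\{\phi(z_0)\}\times\psi(Z_0)\) monochromatic. Now \(z\mapsto(\phi(z),\psi(z))\) is a marked copy of \(Z[(i+1)/L]\) whose zero shell is monochromatic. So \(Z'=C_L\) forces \(Z\).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Translate so that \(B=B'\cup\{0\}\), where \(B'\) is Ramsey and \(0\notin B'\). Let \(\beta\) be a form of weight \(1\) that vanishes on \(B'\). Then \(\beta(x)+\beta(x')\) is constant on
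\[B^*=(B'\times\{0\})\cup(\{0\}\times B'),\]
so \(B^*\) is Ramsey. If a copy of \(B^*\) is rainbow, then the colour of the corresponding origin is missing from one of its two halves, which gives a rainbow copy of \(B\). So a colouring of \(\R^n\) with no rainbow \(B\) has no rainbow \(B^*\).

By compactness, it is enough to deal with finitely many markings of \(A\) and \(B\). Let \(Z^0\) be a marked configuration that contains marked copies of them all, and let \(v_1,\dots,v_T\) be its marks. Let \(Z^i\) be given by Claim \ref{cl:canonical} for \(Z^{i-1}\) and \(B^*\), with the mark \(v_i\) in place of \(0\). Colour a space containing \(Z^T\) so that there is no monochromatic \(A\) and no rainbow \(B\). Inside \(Z^T\) we find a marked copy of \(Z^{T-1}\) whose shell \(v_T\) is monochromatic, inside that a marked copy of \(Z^{T-2}\) whose shell \(v_{T-1}\) is also monochromatic, and so on. We end with a copy of \(Z^0\) in which every shell is monochromatic. Give \(v_i\) the colour of its shell.
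\end{proof}

\subsection{Sumsets in rational vector spaces}

Let \(U\ne0\) be a countable vector space over \(\Q\). Fix a symmetric tempered F\o lner sequence in \(U\), so that the pointwise ergodic theorem \cite{Lin} holds along it. All averages are taken along this sequence. Let \(M\) be their limit along a fixed non-principal ultrafilter. This mean is invariant under translation and reflection. Put \(d(S)=M(1_S)\), and write \(S\approx S'\) if \(d(S\triangle S')=0\).

Since \(U\) is divisible, every non-zero homomorphism \(\chi\colon U\to\T\) has infinite order, and so is equidistributed with respect to \(M\). If \(S\approx\chi^{-1}(I)\) for an arc \(I\) with \(0<|I|<1\), then
\begin{equation}\label{eq:corr}
d(S\cap(S-s))=|I\cap(I-\chi(s))|.
\end{equation}
The frequencies of this function of \(s\) generate \(\mathbb Z\chi\), so the function determines \(\chi\) up to sign.

Call \(S\subset U\) \emph{regular} if for every \(\varepsilon>0\) there is a trigonometric polynomial \(p\) such that \(g=1_S-p\) has the following property. For each \(t\), the averages over \(s\) of \(g(s+t)\overline{g(s)}\) converge to some \(\gamma(t)\), and the averages of \(|\gamma|^2\) have upper limit less than \(\varepsilon\).

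In an ergodic measure-preserving action of \(U\), the set of times at which a point visits a given measurable set is almost surely regular. Indeed, take \(p\) from the projection of the indicator function onto finitely many eigenfunctions, and apply the pointwise ergodic theorem and Wiener's lemma. The regular sets form an analytic, hence universally measurable, subset of \(2^U\). So by ergodic decomposition the same holds for non-ergodic actions.

\begin{claim}\label{cl:sumset}
Let \(S_1,\dots,S_k\subset U\) be regular sets of positive density, with \(k\geq2\), and let \(u\notin S_1+\dots+S_k\). Then \(\sum d(S_j)\leq1\). If \(k\geq3\) and equality holds, then there are a non-zero homomorphism \(\chi\colon U\to\T\) and arcs \(I_j\), with midpoints \(z_j\), such that \(S_j\approx\chi^{-1}(I_j)\) and \(\chi(u)=\frac12+\sum z_j\).
\end{claim}
\begin{proof}
For \(k=2\), the sets \(S_1\) and \(u-S_2\) are disjoint, and we are done. Suppose that \(k\geq3\). Write \((f*g)(t)=M_s f(s)g(t-s)\). For multiplicative characters \(\zeta\), write \(\widehat f(\zeta)=M(f\overline\zeta)\). We first show that
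\begin{equation}\label{eq:count}
\big(1_{S_1}*(\cdots*(1_{S_{k-1}}*1_{S_k}))\big)(u)=\sum_\zeta\zeta(u)\prod_j\widehat{1_{S_j}}(\zeta).
\end{equation}
Since \(f*\zeta=\widehat f(\zeta)\zeta\), this holds with a trigonometric polynomial in place of \(1_{S_k}\). So consider \(g=1_{S_k}-p\) as in the definition of regularity. Translation acts unitarily on the Hilbert space defined by \(M\). By Wiener's lemma, the projection of \(g\) onto each eigenspace has norm at most \(\varepsilon^{1/4}\). In particular \(|\widehat g|\leq\varepsilon^{1/4}\). The function \(1_{S_{k-1}}*g\) is a matrix coefficient of this action, so Wiener's lemma also gives \(M|1_{S_{k-1}}*g|^2\leq\varepsilon^{1/2}\). As \(k\geq3\), it follows that \(g\) contributes at most \(\varepsilon^{1/4}\) to each side of \eqref{eq:count}; on the right we use Bessel's inequality. This proves \eqref{eq:count}.

Let \(K\) be the Bohr compactification of \(U\), which is connected because \(U\) is divisible. The functional \(F\mapsto M(1_{S_j}F)\) on \(C(K)\) is integration against a function \(f_j\colon K\to[0,1]\) with integral \(d(S_j)\). The left side of \eqref{eq:count} is zero, and the right side is the usual convolution \((f_1*\dots*f_k)(u)\) on \(K\).

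Let \(B_j=\{f_j>0\}\). Choose symmetric neighbourhoods \(O_N\) of \(0\) such that, for almost every \(x\in B_j\), the relative measure of \(B_j\) in \(x+O_N\) tends to \(1\). Let \(B'_j\) be a \(\sigma\)-compact set of such points that has full measure in \(B_j\) and lies in the support of the measure \(f_j\,dm\). Then the continuous function \(f_1*f_2\) is positive on \(B'_1+B'_2\). By induction, \(f_1*\dots*f_k\) is positive on \(\sum B'_j\), and so \(u\notin\sum B'_j\). Thus \(B'_1+\dots+B'_{k-1}\) is disjoint from \(u-B'_k\), and Theorem \ref{thm:kneser} gives
\[\sum d(S_j)\leq\sum m(B_j)\leq1.\]

If equality holds, then \(f_j=1_{B_j}\) almost everywhere. Also \(m(B'_1+B'_j)=m(B_1)+m(B_j)<1\) for each \(j>1\), since otherwise the same bound would fail with \(B'_1+B'_j\) as one of the summands. So \(B_1\) and \(B_j\) are preimages of arcs under a common homomorphism. As \(B_1\) determines this homomorphism up to sign, one \(\chi\) serves for all \(j\). Approximating the arcs by continuous functions gives \(S_j\approx\chi^{-1}(I_j)\). Finally, the convolution of arcs of total length \(1\) vanishes only at \(\frac12+\sum z_j\).
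\end{proof}

\subsection{Stars}

We prove Lemmas \ref{lem:star} and \ref{lem:equation} in a common setting. Let \(k\geq3\) and \(u\in U\), and let \(t_1,\dots,t_k\colon U\to G\) be linear maps whose images span the rational vector space \(G\). A \emph{star} is a tuple
\[(\alpha+t_1(s_1),\dots,\alpha+t_k(s_k)),\qquad\alpha\in G,\quad s_1+\dots+s_k=u.\]

Let \(\cF\) be a non-empty, closed, translation-invariant family of colourings of \(G\). Since \(G\) is amenable, \(\cF\) carries an invariant probability measure. Label the classes of the resulting random colouring with independent uniform elements of the Cantor space \(\cC=\{0,1\}^{\mathbb N}\), and pass to an ergodic component. We obtain an ergodic \(G\)-invariant measure on \(\cC^G\) for which almost every \(\omega\colon G\to\cC\) is a colouring in \(\cF\).

Write \(T_j^s\) for translation by \(t_j(s)\), and \(\cI_j\) for the \(\sigma\)-algebra of \(T_j\)-invariant sets. Let \(\mu_j=\mu_j^\omega\) be the conditional law of \(\omega(0)\) given \(\cI_j\). For \(V\subset\cC\), put
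\[S_j(V)=\{s\in U:\omega(t_j(s))\in V\}.\]
For almost every \(\omega\), the set \(S_j(V)\) is regular and has density \(\mu_j(V)\) for every clopen \(V\). The same holds for \(V=\{\omega(0)\}\) whenever \(\omega(0)\) is an atom of \(\mu_j\), since each ergodic component of \(T_j\) has only countably many such atoms.

\begin{claim}\label{cl:arcs}
Suppose that no member of \(\cF\) has a rainbow star. Let \(\Omega_N\) be the set of \(\omega\) for which \(\mu_1,\dots,\mu_k\) all have the same support, and this support has size \(N\leq\infty\). Then \(\Omega_N\) is null for \(N>k\), and \(\Omega_k\) does not have full measure.
\end{claim}
\begin{proof}
Fix a typical \(\omega\), and suppose that \(V_1,\dots,V_k\) is a clopen partition of \(\cC\) with \(\mu_j(V_a)>0\) for all \(j\) and \(a\). For each permutation \(\sigma\) we have \(u\notin\sum_jS_j(V_{\sigma(j)})\), and so \(\sum_j\mu_j(V_{\sigma(j)})\leq1\). The average of these sums over \(\sigma\) is \(1\), so every \(\sigma\) gives equality in Claim \ref{cl:sumset}. Hence \(S_j(V_a)\approx\chi^{-1}(I_{ja})\) for some arcs \(I_{ja}\). One \(\chi\) serves for all \(j\) and \(a\), because \(k\geq3\) and any two entries in different rows and columns lie on a common permutation.

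Comparing permutations that differ by a transposition, we see that the differences between the lengths of \(I_{ja}\) and \(I_{j'a}\), and between their midpoints, do not depend on \(a\). The lengths in each row sum to \(1\). So there are arcs \(I_1,\dots,I_k\) partitioning \(\T\), with midpoints \(z_a\), and points \(\theta_j\in\T\), such that
\begin{equation}\label{eq:arcs}
S_j(V_a)\approx\{s:\theta_j+\chi(s)\in I_a\},\qquad\sum_j\theta_j=\tfrac12+\sum_az_a-\chi(u).
\end{equation}

Suppose that \(\omega\in\Omega_N\) with \(N>k\). Take a clopen partition into \(k+1\) parts that all meet the common support. We may apply \eqref{eq:arcs} after merging any two parts. Thus \(S_1(V)\) is, up to density zero, the preimage of an arc whenever \(V\) is one part or the union of two. The same \(\chi\) serves throughout, since two overlapping merges leave a common part untouched. But among four or more arcs that partition \(\T\), some two are not adjacent. This contradiction shows that \(\Omega_N\) is null.

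Now suppose that \(\Omega_k\) has full measure. The common support is invariant under each \(T_j\), so by ergodicity it is constant. We may therefore use the same partition \(V_1,\dots,V_k\) for almost every \(\omega\). Let \(A_a=\{\omega:\omega(0)\in V_a\}\). By \eqref{eq:arcs} and the ergodic theorem,
\[\E\big(1_{A_a}\cdot(1_{A_b}\circ T_j^s)\mid\cI_j\big)=|I_a\cap(I_b-\chi(s))|.\]
The left side is \(T_j\)-invariant, and the right side does not depend on \(j\). So both are \(G\)-invariant, and hence constant. These numbers determine \(\chi\) up to sign, and then determine the arcs up to a common rotation. So we may take \(\chi\) and the arcs to be independent of \(\omega\).

Now \eqref{eq:arcs} determines \(\theta_j\) as a function of \(\omega\). This function is measurable, since it can be read from the Fourier coefficient of \(S_j(V_1)\) at \(\chi\), which is almost everywhere a limit of ergodic averages. The sum \(\sum\theta_j\) is constant, and
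\[\theta_j\circ T_j^s=\theta_j+\chi(s).\]
This last identity shows that \(\theta_j\) is uniformly distributed, conditionally on \(\cI_j\). Together with \eqref{eq:arcs} and the ergodic theorem, it also shows that \(A_a=\theta_j^{-1}(I_a)\) up to a null set.

Number the arcs in cyclic order. Choose \(s\) with \(\chi(s)=\varepsilon\), where \(0<\varepsilon<\min|I_a|\leq1/k\), and put \(\delta_j=\theta_j\circ T_1^s-\theta_j\). Then \(\delta_1=\varepsilon\), so \(T_1^s\) maps \(A_a\) into \(A_a\cup A_{a+1}\). Each \(\delta_j\) is \(T_j\)-invariant. Conditioning on \(\cI_j\), we find that almost surely
\[I_a+\delta_j\subset I_a\cup I_{a+1}\]
up to a null set. As \(k\geq3\), the right side is a proper arc, and so \(\delta_j\in[0,|I_{a+1}|]\). This holds for every \(a\), whence \(\delta_j\in[0,1/k]\). Therefore \(\sum\delta_j\) lies strictly between \(0\) and \(1\). But it is zero in \(\T\), because \(\sum\theta_j\) is constant.
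\end{proof}

The next claim shares out the colours when the supports differ.

\begin{claim}\label{cl:match}
Let \(\mu_1,\dots,\mu_k\) be probability measures on \(\cC\) whose supports are not all equal. Suppose that the sizes \(N_j\leq\infty\) of the supports satisfy \(\sum1/N_j\leq1\). Then there is a clopen partition \(V_1,\dots,V_k\) with \(\mu_j(V_j)>0\) for all \(j\) and \(\sum\mu_j(V_j)>1\).
\end{claim}
\begin{proof}
After reordering, we may assume that \(N_1\) is minimal and that some clopen set \(O\) has \(\mu_1(O)=0\) and \(\mu_i(O)=\eta>0\) for some \(i\). Let \(L>k\) be large. Take a finite clopen partition that refines \(\{O,\cC\setminus O\}\) and separates the points of all the finite supports. If \(N_j\) is finite, let \(C_j\) be the set of the \(N_j\) cells of positive \(\mu_j\)-measure. Otherwise, let \(C_j\) be a set of \(L\) cells of positive \(\mu_j\)-measure that miss all the finite supports; these exist if the partition is fine enough.

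Consider the matrix whose \(j\)th row is the uniform distribution on \(C_j\). Its column sums are at most \(1\). By the Birkhoff--von Neumann theorem, we can choose distinct cells \(a_1,\dots,a_k\) at random so that each \(a_j\) is uniform on \(C_j\). Put \(a_j\) into \(V_j\). Put each other cell \(a\) into a part \(V_j\) for which \(\mu_j(a)\) attains its maximum value \(h(a)\). Writing \(F=\sum_ah(a)-1\), so that \(\eta\leq F\leq k\), we have
\[\sum_j\mu_j(V_j)-1=F-\sum_j\big(h(a_j)-\mu_j(a_j)\big).\]

For each \(j\), the non-negative numbers \(h(a)-\mu_j(a)\) sum to \(F\). So the \(j\)th term on the right has mean at most \(F/|C_j|\). The first term has mean at most \((F-\eta)/|C_1|\), since no cell of \(C_1\) lies in \(O\). Hence the sum has mean at most \(kF/L\) if \(N_1=\infty\), and at most \(F-\eta/N_1+k^2/L\) otherwise. For large \(L\), both bounds are less than \(F\).
\end{proof}

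\begin{proof}[Proof of Lemma \ref{lem:star}]
Take \(U=\Q\), \(G=\Q^k\), \(t_j(s)=se_j\) and \(u=1\). Suppose that the family \(\cF\) of colourings with no monochromatic star and no rainbow star is non-empty.

Let \(p_j=\mu_j(\{\omega(0)\})\). If \(\sum p_j>1\), apply Claim \ref{cl:sumset} to the sets \(S_j(\{\omega(0)\})\) with \(p_j>0\), and take \(s_j=0\) for the other indices. This gives a monochromatic star. So \(\sum p_j\leq1\) almost surely.

Let \(N_j\) be the size of the support of \(\mu_j\). By the Cauchy--Schwarz inequality,
\[\E(p_j\mid\cI_j)=\sum_{a\in\cC}\mu_j(\{a\})^2\geq1/N_j.\]
Therefore
\begin{equation}\label{eq:mean}
\E\sum_j1/N_j\leq1.
\end{equation}

Consider a typical \(\omega\) with \(\sum1/N_j\leq1\). If the supports were not all equal, then Claims \ref{cl:match} and \ref{cl:sumset} would give a rainbow star. So \(\omega\in\Omega_N\) for some \(N\geq k\). By Claim \ref{cl:arcs} we have \(N=k\), and so \(\sum1/N_j=1\). This shows that \(\sum1/N_j\geq1\) almost surely. By \eqref{eq:mean}, equality holds almost surely. But then \(\Omega_k\) has full measure, contrary to Claim \ref{cl:arcs}.
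\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equation}]
Choose \(\Lambda_j,u\in G\) with \(\pi(\Lambda_j)=\lambda_j\) and \(\pi(u)=\kappa\). Take \(U=G\) and \(t_j(s)=\Lambda_j^{-1}s\). Every star is then a solution. Each \(t_j\) is surjective, so each \(T_j\) is ergodic, and every \(\mu_j\) is the law of \(\omega(0)\).

For (i), Claim \ref{cl:arcs} shows that the support of this law has fewer than \(k\) points. So almost every \(\omega\) uses fewer than \(k\) colours.

For (ii), let \(\cF\) be the family of colourings with at most \(k\) colours and no monochromatic solution. By ergodicity, the support of the law of \(\omega(0)\) has at most \(k\) points, so one of them, say \(a\), has mass at least \(1/k\). For typical \(\omega\), the sets \(S_j(\{a\})\) must then give equality in Claim \ref{cl:sumset}, with some \(\chi\neq0\) and with arcs of length \(1/k\). By \eqref{eq:corr} and the ergodic theorem, for every \(j\) and every \(x\in G\),
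\[\mathbb P\big(\omega(0)=\omega(x)=a\big)=|I\cap(I-\chi(\Lambda_jx))|,\qquad I=[0,1/k].\]
So the homomorphisms \(x\mapsto\chi(\Lambda_jx)\) agree up to sign. If \(|\lambda_j|\neq|\lambda_1|\), then both \(\Lambda_j+\Lambda_1\) and \(\Lambda_j-\Lambda_1\) are units of \(G\). This forces \(\chi=0\), a contradiction.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(X=\{x_1,\dots,x_k\}\). We may assume that \(k\geq3\), as a smaller set is always monochromatic or rainbow. Suppose that \(X\) is not canonically Ramsey. By Lemma \ref{lem:transfer}, there is a colouring of \(\cL\) in which no marking of \(X\) is monochromatic or rainbow.

By Theorem \ref{thm:criterion}, for each \(j\) there is a form \(\tau_j\) of weight \(1\) that vanishes on \(X\setminus\{x_j\}\). Put \(v_j=\tau_j(x_j)\), and give \(\alpha\in\Q^k\) the colour of \(\sum\alpha_iv_i\). Lemma \ref{lem:star} provides a monochromatic or rainbow tuple \((\alpha+s_je_j)_j\) with \(\sum s_j=1\). Now the form
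\[\sum_i\alpha_iv_i+\sum_is_i\tau_i\]
has weight \(1\), and its value at \(x_j\) is \(\sum_i\alpha_iv_i+s_jv_j\). So it gives a monochromatic or rainbow marking of \(X\), a contradiction.
\end{proof}

For the other two theorems, let \(B=\{b_1,\dots,b_k\}\) have exactly one affine dependence \((\lambda_j)\), up to scaling. Order the points so that \(\lambda_j\neq0\) exactly for \(j\leq h\), where necessarily \(h\geq3\). Put \(\kappa=\sum\lambda_j\|b_j\|^2\), which is zero if and only if \(B\) is spherical. We will use the following fact:
\begin{equation}\label{eq:marks}
\text{every }v\in\cL^k\text{ with }\sum_{j\leq h}\lambda_j\pi(v_j)=\kappa\text{ is a marking of }B.
\end{equation}
Indeed, there is an affine function \(\ell\) with \(\pi(v_j)=\|b_j\|^2+\ell(b_j)\) for all \(j\). So \(v\) differs from the marking \(q+\ell\bullet1\) by elements \(c_j\in\ker\pi\). Given \(j\), choose \(i\leq h\) with \(i\neq j\), so that \(B\setminus\{b_i\}\) is a simplex. Take affine functions \(\ell_j\) and \(\ell'_j\) that equal \(1\) at \(b_j\), and vanish on \(B\setminus\{b_i,b_j\}\) and at \(b_i\) respectively. Adding the form \(\sum c_j\,\ell_j\bullet\ell'_j\), which has weight \(0\), proves \eqref{eq:marks}.

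\begin{proof}[Proof of Theorem \ref{thm:corank}]
If \(\R^n\MRto(A,B)\), then \(A\) is clearly \((k-1)\)-Ramsey. Suppose instead that \(\R^n\MRto(A,B)\) fails for every \(n\). Since \(B\) contains a simplex of size \(k-1\), Lemma \ref{lem:transfer} gives a colouring of \(\cL\) with no monochromatic marking of \(A\) and no rainbow marking of \(B\). It is enough to find a \((k-1)\)-colouring of \(\cL\) with no monochromatic marking of \(A\). Indeed, \(q\) restricts to a marking on every copy of \(A\), so giving \(x\in\R^n\) the colour of \(q(x)\) then avoids \(A\) in every dimension.

If \(B\) is a simplex, then every tuple is a marking of \(B\), and our colouring already uses fewer than \(k\) colours. Otherwise we use the notation of \eqref{eq:marks}. Every finite subset of \(\cL\) lies in a ring \(G\) as in Lemma \ref{lem:equation}, so by compactness it is enough to colour such a ring. Let \(\cF\) be the family of colourings of \(G\) with no monochromatic marking of \(A\) and no rainbow marking of \(B\). This family is non-empty, closed and translation-invariant.

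Suppose that every member of \(\cF\) uses at least \(k\) colours. Then a rainbow solution of \(\sum_{j\leq h}\lambda_j\pi(v_j)=\kappa\) could be extended, by \eqref{eq:marks}, to a rainbow marking of \(B\). So no member has a rainbow solution. By Lemma \ref{lem:equation}(i), some member uses fewer than \(h\leq k\) colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pyramid}]
Use the notation of \eqref{eq:marks} for \(B=X\), so that \(h=|C|\) and \(k=h+1\). Suppose that \(X\) is not canonically Ramsey. By Theorem \ref{thm:corank} it is not \(h\)-Ramsey. Applying Lemma \ref{lem:transfer} to \(X\) and a simplex of size \(h+1\), we obtain an \(h\)-colouring of \(\cL\) with no monochromatic marking of \(X\). By \eqref{eq:marks}, the equation \(\sum_{j\leq h}\lambda_j\pi(v_j)=\kappa\) has no monochromatic solution. Hence \(\kappa\neq0\), so \(C\) is not spherical. Also \(|\lambda_1|=\dots=|\lambda_h|\), by Lemma \ref{lem:equation}(ii).

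Conversely, suppose that \(\kappa\neq0\) and \(\lambda_j=\pm1\) for \(j\leq h\), each sign necessarily occurring \(h/2\) times. Cut \(\T\) into \(h\) equal half-open arcs, and colour \(x\) by the arc containing \(\theta(x)=\|x\|^2/(2\kappa)\). Every copy \((x_j)\) of \(C\) has \(\sum\lambda_j\theta(x_j)=\frac12\). In a monochromatic copy this would be a sum of \(h/2\) differences, each of absolute value less than \(1/h\), which is impossible. So this colouring has no monochromatic copy of \(X\), and it has too few colours for a rainbow one.
\end{proof}

\section{Concluding remarks}

Randall Shaw \cite{RS2} raised the questions of whether canonically Ramsey sets are closed under products, or under adding a point. Theorems \ref{thm:main} and \ref{thm:pyramid} give a small explicit counterexample to both. A non-rectangular parallelogram is canonically Ramsey, but no pyramid over it is, and so neither is its product with a segment. By contrast, a pyramid with a Ramsey base is Ramsey, as shown by Moore \cite{Moore} and Mirabi \cite{Mir}.

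When \(Z\) is a single shell, Claims \ref{cl:ramsey} and \ref{cl:canonical} show that Ramsey sets have witnesses that are themselves Ramsey, in both the ordinary and the canonical sense. Sagdeev \cite{Sag} suggested that this should follow from the methods of \cite{OAI}. Since we use compactness and ergodic theory, we obtain no bounds on the dimension.

We have not characterised all canonically Ramsey sets. A canonically Ramsey set of \(k\) points must be \((k-1)\)-Ramsey, and this necessary condition is sufficient in every case treated here. However, our argument relies on being able to move single points of a marking, and it gives no indication of the answer to the following question.

\begin{question}
Is there a set of \(k\) points that is \((k-1)\)-Ramsey but not canonically Ramsey?
\end{question}

By Theorems \ref{thm:main} and \ref{thm:pyramid}, the smallest sets whose status is still open consist of four collinear points. The set \(\{0,1,2,3\}\) can be avoided with three colours \cite{EGMRSS}, so it is not canonically Ramsey. It would be interesting to know which spacings behave differently.

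\begin{question}
Is almost every set of four collinear points canonically Ramsey?
\end{question}

\end{document}
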